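\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{subsec}[equation]{}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newenvironment{mysubsection}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\CP}[1]{\mathbb C\mathbf P^{#1}}
\newcommand{\bS}[1]{\mathbf S^{#1}}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
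\newcommand{\bF}{\mathbf F}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\Vd}{\bV_{\bullet}}
\newcommand{\Wd}{\bW_{\bullet}}
\newcommand{\Fd}{\bF_{\bullet}}
\newcommand{\Yd}{\bY_{\bullet}}
\newcommand{\Ad}{\bA_{\bullet}}
\newcommand{\Bd}{\bB_{\bullet}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\pis}{\pi_{\ast}}
\newcommand{\tH}{\widetilde H}
\newcommand{\ov}{\overline}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\gsn}{\operatorname{gsn}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}\ }

\begin{document}

\title{Integral formulas for higher Whitehead products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55Q15; secondary: 55Q35, 55Q40, 55U10}
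\keywords{Higher Whitehead products, higher homotopy operations, simplicial
resolutions, polyhedral products, $\Pi$-algebras}

\begin{abstract}
We prove that the simplicial formula of Basu, Blanc, and Sen for the rational
higher order Whitehead products holds integrally, as they conjectured, and extend
it to all polyhedral products of spheres and infinite complex projective spaces.
For flag complexes this yields explicit minimal resolutions of the homotopy
$\Pi$-algebras of these spaces.
\end{abstract}

\maketitle

\section*{Introduction}

The higher order Whitehead products of Hardie \cite{Ha} and Porter \cite{P} all
come from the attaching map of the top cell in a product of spheres. They can be
read off rationally from minimal models (see \cite{AA}), and they are a basic
tool in the study of polyhedral products (see, e.g., \cite{GT,IK,AP}).
In \cite[Proposition 6.21]{BBS2}, Basu, Blanc, and Sen expressed them as
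simplicial higher homotopy operations, in the sense of \cite{BBS1}. They gave a
simplicial model for the rational fat wedge, and a signed sum of ordinary Whitehead
products representing the universal higher product in its homotopy spectral
sequence.

Over the integers they obtained the formula for three spheres, but beyond that it
involved undetermined multiples (see \cite[\S 6.26]{BBS2}). They conjectured that
the formula is valid integrally, and made a second conjecture of the same kind
for ordinary Whitehead products in \cite[Remark 4.14]{BBS2}. Our purpose here is to
prove both conjectures, and to show that the formula describes a much larger
class of spaces.

Let $K$ be a finite simplicial complex, and $\bX^K$ the associated polyhedral
product of spaces each of which is a simply-connected sphere or $\CP{\infty}$.
Products of spheres, fat wedges, and Davis--Januszkiewicz spaces are all of this
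form. We show the following, without any localization:

\begin{enumerate}
\item $\bX^K$ is the realization of a simplicial space $\Wd(K)$ with one
non-degenerate sphere for each cell of positive dimension. The attaching maps are
given by the closed formula \eqref{eqphi}. This is the formula of \cite{BBS2}, with
additional terms involving the Hopf map $\eta$ when $\CP{\infty}$ occurs
(Theorem \ref{treal}).
\item For each missing face of $K$ with $m$ vertices, the same formula gives a
permanent cycle of infinite order which represents the corresponding $m$-th
order Whitehead product, up to sign (Theorem \ref{tmain}). The first conjecture is
the case where $K$ is the boundary of a simplex and all the spaces are spheres.
The second conjecture is Theorem \ref{tshuffle}.
\item $\pis\Wd(K)$ is a free resolution of the $\Pi$-algebra $\pis\bX^K$ if and only
if $K$ is a flag complex, and it is then minimal (Theorem \ref{tflag} and
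Corollary \ref{cflag}). For every $K$ we deduce a presentation of the
sub-$\Pi$-algebra generated by the vertices (Corollary \ref{cpres}).
\item The Hopf maps $\bS{2m+1}\to\CP{m}$ are values of higher operations given by
an integral closed formula (Theorem \ref{tcp}). The rational formula of
\cite[\S 8]{BBS1} needs a correction here, since it does not define an integral cycle.
\end{enumerate}

The closest earlier results to (c) that we know of concern generators. Panov and
Theriault showed in \cite{PT} that for flag $K$ the inclusion of the wedge in
the polyhedral product has a section after looping. Recently Panov, Theriault, and
Vylegzhanin proved in \cite{PTV} that the homotopy $\Pi$-algebra of a
Davis--Januszkiewicz space is generated by the vertices exactly when $K$ is flag,
and they described the subalgebra which the vertices generate in terms of iterated
Whitehead products. Item (c) supplies a complete set of relations, together with
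all the higher syzygies.

The obstructions to an integral formula are the higher differentials in the
spectral sequence, which lie in homotopy groups of wedges of spheres. We do not
compute them. Instead we show that the groups containing them vanish, by
reducing the exactness of a simplicial $\Pi$-algebra to that of a Koszul complex
over loop space homology.

\begin{notn}\label{snot}
A \emph{space} is a pointed simplicial set, and $\|\Wd\|$ is the realization
(diagonal) of a simplicial space $\Wd$. We write $\cW$ for the full subcategory of
the pointed homotopy category consisting of wedges of spheres of dimension
$\geq2$. A simply-connected space lies in $\cW$ if and only if its homology is free
and its Hurewicz map is onto, so $\cW$ is closed under retracts.
A \emph{$\Pi$-algebra} is a graded group equipped with the primary homotopy
operations, that is, Whitehead products and compositions (see \cite{DK}). The functor
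$\pis$ identifies $\cW$ with the category of free simply-connected $\Pi$-algebras.

For a simplicial abelian group $G_\bullet$, we denote by $H_sG_\bullet$ its homology
with respect to $\partial=\sum(-1)^id_i$. An element of $G_k$ is a
\emph{Moore chain} if it is killed by $d_1,\dotsc,d_k$, and a \emph{Moore cycle} if it
is killed by all face maps. We reserve the term \emph{resolution} for an augmented
object $G_\bullet\to G$ with $H_0G_\bullet\cong G$ and $H_sG_\bullet=0$ for $s>0$.

Let $\Sh(a,b)$ be the set of partitions $(I,J)$ of $\{0,\dotsc,a+b-1\}$ with $|I|=a$
and $|J|=b$. We write $\sgn(I,J)$ for the sign of the permutation listing first $I$
and then $J$, each in increasing order. For $I=\{i_1<\dotsb<i_a\}$, set
$s_I:=s_{i_a}\dotsm s_{i_1}$.
\end{notn}

\begin{mysubsection}{Organization}
Section \ref{choo} fixes our conventions on higher operations, and Section \ref{csr}
gives a homological criterion for recognizing resolutions. Ordinary Whitehead
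products are treated in Section \ref{cwp}. In Section \ref{cam} we write down the
attaching maps and check that they are integral cycles, and in Section \ref{cpp}
we realize them by simplicial spaces. These results are applied to higher order
Whitehead products in Section \ref{chwp}, and to projective spaces in
Section \ref{ccp}.
\end{mysubsection}

\section{Higher order operations}\label{choo}

All the operations we need arise from attaching cells to simplicial spaces, so
we begin by describing this process.

\begin{mysubsection}{Attaching cells}\label{scell}
Let $S[k]:=\Delta[k]/\partial\Delta[k]$, with $S[0]=\Delta[0]_+$, and let $D[k+1]$ be
the quotient of $\Delta[k+1]$ by the union of its faces other than the $0$-th. The
$0$-th face embeds $S[k]$ in $D[k+1]$. For a space $\bA$ and a pointed simplicial set
$Q$, let $\bA\otimes Q$ be the simplicial space with $\bA\wedge Q_j$ in dimension $j$.

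A map $f:\bS{t}\otimes S[k]\to\Wd$ sends the fundamental class in dimension $k$ to a
Moore cycle $\phi\in\pi_t\bW_k$. To \emph{attach a cell} along $f$ is to form the
pushout with $\bS{t}\otimes D[k+1]$. This adds a sphere $\bS{t}$ in dimension $k+1$,
and all its degeneracies, as new wedge summands. Its fundamental class $\iota$
satisfies $d_0\iota=\phi$ and $d_i\iota=0$ for $i\geq1$. The realization of the pushout
is a mapping cone for $\|f\|:\bS{t+k}\to\|\Wd\|$.

The same pushout exists for simplicial objects in $\cW$, where giving $f$ is the same
as giving the Moore cycle $\phi$.
\end{mysubsection}

\begin{mysubsection}{Values of operations}\label{svalue}
A simplicial space with each $\bW_s$ connected has a natural first quadrant
\emph{homotopy spectral sequence}
\[
E^2_{s,t}=H_s(\pi_t\Wd)\ \Longrightarrow\ \pi_{s+t}\|\Wd\|
\]
(see \cite[Theorem B.5]{BF}). We say that $f:\bS{t}\otimes S[k]\to\Wd'$
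\emph{realizes} a Moore cycle $\phi\in\pi_t\bW_k$ if we are given a levelwise weak
equivalence $\Wd\to\Wd'$ under which $\phi$ corresponds to the image of the
fundamental class. By naturality, $\phi$ is then a permanent cycle representing
$\|f\|\in\pi_{t+k}\|\Wd'\|\cong\pi_{t+k}\|\Wd\|$.

In the terminology of \cite[Definition 1.3 and \S 1.6]{BBS2}, $f$ provides total
data for the $(k+1)$-st order operation $\langle\langle\Wd,\phi\rangle\rangle$. If
$\Wd$ is augmented to $\bX$, the image of $\|f\|$ in $\pi_{t+k}\bX$ is the
corresponding \emph{value} of this operation.
\end{mysubsection}

We use the Reedy model structure on simplicial spaces, in which the cofibrations
are the monomorphisms. The following lemma is standard (compare \cite{DKS}).

\begin{lemma}\label{llift}
Let $\Fd$ be Reedy fibrant, with each $\bF_j$ simply connected, and assume that
$H_s(\pis\Fd)=0$ for $s<k$. Then every Moore cycle in $\pi_t\bF_k$ is realized by a
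map $\bS{t}\otimes S[k]\to\Fd$.
\end{lemma}

\begin{proof}
Let $Z_j\subseteq C_j\subseteq\bF_j$ be the subspaces of Moore cycles and Moore
chains. Since $\Fd$ is Reedy fibrant, $d_0:C_j\to Z_{j-1}$ is a fibration with fiber
$Z_j$, and $\pi_tC_j$ is the group of Moore chains in $\pi_t\bF_j$
(see \cite{DKS} and \cite[Lemma 2.7]{St}).

We claim that $\pi_tZ_j$ is the group of Moore cycles in $\pi_t\bF_j$, for $j\leq k$ and
$t\geq2$. This is clear for $j=0$. If it holds for $j-1$, then
$\pi_tC_j\to\pi_tZ_{j-1}$ is onto for all $t\geq2$, because $H_{j-1}(\pi_t\Fd)=0$. The
long exact sequence of the fibration now gives the claim for $j$. Finally, a map
$\bS{t}\to Z_k$ is the same as a map $\bS{t}\otimes S[k]\to\Fd$.
\end{proof}

\begin{remark}
The rational arguments in \cite{BBS2} use Proposition 2.10 there, which asserts that
the spectral sequence collapses at $E^2$ whenever each $\bW_s$ is equivalent to a wedge
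of simply-connected rational spheres. That statement needs a further hypothesis.
For $q\geq2$, take non-degenerate summands $\bS{q+1}$, $\mathbf D^{q+1}$, and $\bS{q}$ in
dimensions $0$, $1$, and $2$. Let $d_0$ be given on them by the cofibration sequence
$\bS{q}\to\mathbf D^{q+1}\to\bS{q+1}$, and let the other faces be trivial. The
realization is simply connected and acyclic, yet
$E^2_{2,q}\cong\ZZ\cong E^2_{0,q+1}$. Thus $d^2\neq0$, and this persists after
rationalization. Our proofs do not depend on the results of \cite{BBS2}.
\end{remark}

\section{Simplicial resolutions}\label{csr}

We now show that a simplicial object in $\cW$ can be recognized as a resolution from
homology alone. The first step is a Hurewicz-type statement, in the spirit of
Dold and Puppe \cite{DP}. Note that the simplicial identities here are only
required to hold up to homotopy.

\begin{lemma}\label{lhur}
Let $\Yd$ be a simplicial object in $\cW$. If $H_s(\tH_\ast\Yd)=0$ for all $s<r$, then
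$H_s(\pis\Yd)=0$ for all $s<r$.
\end{lemma}

\begin{proof}
Suppose each $\bY_k$ is $(d-1)$-connected, with $d\geq2$. For a free abelian group $G$,
let $M(G)$ be a wedge of $d$-spheres with $\pi_dM(G)=G$. Since
$[M(G),\bY]=\Hom(G,\pi_d\bY)$, this defines a functor $M$ to $\cW$, and we have a
simplicial map $\Ad:=M(\tH_d\Yd)\to\Yd$. In each dimension it is isomorphic to the
inclusion of the $d$-spheres in $\bY_k\cong\bA_k\vee\bY'_k$, where $\bY'_k$ is a wedge of
spheres of dimension $>d$. As $\bY'_k$ is the cokernel of this inclusion in $\cW$, we
obtain a simplicial object $\Yd'$, with $\tH_\ast\Yd'=\tH_{>d}\Yd$. We claim that
\begin{equation}\label{eqclaim}
H_s(\pi_t\Yd)\cong H_s(\pi_t\Yd')\qquad\text{for $s<r$ and all $t$.}
\end{equation}
This suffices, since $\Yd'$ again satisfies the hypothesis and is $d$-connected in
each dimension, so that after finitely many repetitions $\pi_t$ vanishes identically.

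Take the vertex $1$ as the base point of $\Delta[1]$, and glue
$\bA_k\otimes\Delta[1]$ to $\bY_k$ along the vertex $0$. This gives a bisimplicial
object in $\cW$ with $\bB_{j,k}=\bY_k\vee\bA_k^{\vee j}$. For fixed $k$ we have
$\bB_{\bullet,k}\cong\bY'_k\vee(\bA_k\otimes\Delta[1])$, so the augmentation
$\bB_{\bullet,k}\to\bY'_k$ is a simplicial homotopy equivalence. Any functor preserves
simplicial homotopies. Hence the total complex of $\pi_t\bB_{\bullet,\bullet}$ has
homology $H_\ast(\pi_t\Yd')$.

On the other hand, $\tH_d\Yd$ corresponds to a chain complex of free abelian groups with
no homology below degree $r$. By the Dold--Kan correspondence it is simplicially
homotopy equivalent to some free $G_\bullet$ with $G_k=0$ for $k<r$. For fixed $j$, therefore,
$\bB_{j,\bullet}$ is simplicially homotopy equivalent under $\Yd$ to
$\Yd\vee M(G_\bullet)^{\vee j}$. The inclusion of $\Yd$ in the latter has a retraction, and
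is an isomorphism in dimensions $<r$. So $\Yd\to\bB_{j,\bullet}$ induces an isomorphism
on $H_s\pi_t$ for $s<r$. Thus in the other spectral sequence of the double complex, each row
$s<r$ of the $E^2$-term consists only of $H_s(\pi_t\Yd)$, in the column $j=0$. This proves
\eqref{eqclaim}.
\end{proof}

For a connected graded algebra $T$, we denote its augmentation ideal by $\ov T$.

\begin{prop}\label{pcrit}
Let $\bX$ be a simply-connected space such that $R:=H_\ast(\Omega\bX;\ZZ)$ is a free
abelian group. Let $\Vd$ be a simplicial object in $\cW$, with an augmentation
$e:\Vd\to\bX$ in the homotopy category, and set $T_k:=H_\ast(\Omega\bV_k;\ZZ)$. Assume that
\begin{enumerate}
\item $e_\ast:T_0\to R$ is onto;
\item the map $R\otimes_{T_\bullet}\ov T_\bullet\to\ov R$, given by
$r\otimes a\mapsto r\,e_\ast(a)$, is a resolution.
\end{enumerate}
Then $\pis\Vd\to\pis\bX$ is a resolution.
\end{prop}

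\begin{proof}
The first two steps are familiar from the study of fibrations having a section after
looping (compare \cite{G,Th}).

\step{I} By the James splitting, $\Sigma\Omega\bV_0$ lies in $\cW$. Using (a), lift a
basis of $\tH_\ast\Sigma\Omega\bX$ to spherical classes in $\Sigma\Omega\bV_0$. This gives
a map from a wedge of spheres whose composite with $\Sigma\Omega e$ is a homology
isomorphism, and thus an equivalence. So $\Sigma\Omega\bX\in\cW$, and $\Sigma\Omega e$ has
a homotopy section $g$. We then have $e\circ\ev\circ g\simeq\ev$, where $\ev$ denotes the
evaluation maps, so the adjoint of $\ev\circ g$ is a homotopy section of $\Omega e$.
Composing with degeneracies yields a section of $\Omega e_k$ for each of the maps
$e_k:\bV_k\to\bX$.

\step{II} Let $\bF_k$ be the homotopy fiber of $e_k$, and write $\bV_k=\Sigma\bA$ with
$\bA$ a wedge of spheres. By the cube theorem of \cite{M}, $\bF_k$ is the homotopy
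pushout of a diagram $\Omega\bX\leftarrow\bA\times\Omega\bX\to\Omega\bX$ in which the
first map is the projection. The cofiber of the fiber inclusion $\Omega\bX\to\bF_k$ is
therefore
\[
\Sigma\bA\wedge(\Omega\bX)_+\ \simeq\ \Sigma\bA\vee(\bA\wedge\Sigma\Omega\bX)\ \in\ \cW.
\]
The fiber inclusion is nullhomotopic by Step I. Hence $\bF_k$ is a retract of this
cofiber, and $\bF_k\in\cW$. Step I also gives a short exact sequence
\begin{equation}\label{eqses}
0\to\pis\bF_k\to\pis\bV_k\to\pis\bX\to0.
\end{equation}
Thus a map from an object of $\cW$ to $\bV_k$ which becomes trivial in $\bX$ lifts
uniquely up to homotopy to $\bF_k$. Consequently the $\bF_k$ form a simplicial object in
$\cW$, and \eqref{eqses} is a sequence of simplicial groups.

\step{III} Set $S_k:=H_\ast(\Omega\bF_k;\ZZ)$. Loop multiplication and the section give an
equivalence $\Omega\bF_k\times\Omega\bX\simeq\Omega\bV_k$. So $T_k$ is a free left
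$S_k$-module, and $\ZZ\otimes_{S_k}T_k\cong R$ as right $T_k$-modules. Applying
$\ZZ\otimes_{S_k}-$ to $0\to\ov T_k\to T_k\to\ZZ\to0$, we obtain an exact sequence
\[
0\to\Tor_1^{S_k}(\ZZ,\ZZ)\to R\otimes_{T_k}\ov T_k\to\ov R\to0,
\]
which is natural in $k$. By the Bott--Samelson theorem, the homology suspension identifies
$\Tor_1^{S_k}(\ZZ,\ZZ)=\ov S_k/\ov S_k^{\,2}$ naturally with $\tH_{\ast+1}\bF_k$. Now (b)
shows that $\tH_\ast\Fd$ is acyclic. Then so is $\pis\Fd$, by Lemma \ref{lhur}, and the
result follows from \eqref{eqses}.
\end{proof}

\section{Whitehead products}\label{cwp}

Since we work integrally, we must keep track of the relations between Whitehead
products and $\eta$. We list those we need before turning to the second conjecture.

\begin{mysubsection}{Basic identities}\label{sident}
For $\alpha\in\pi_{p+1}\bY$ with $p\geq1$, set $\deg\alpha:=p$, and let
$h(\alpha)\in H_p(\Omega\bY;\ZZ)$ be the Hurewicz image of its adjoint. We follow the
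sign conventions of \cite[Chapter X]{W}. Let $\deg\alpha=p$ and $\deg\beta=q$.
\begin{enumerate}
\renewcommand{\labelenumi}{(W\arabic{enumi})}
\item The Whitehead product is bilinear, satisfies the Jacobi identity, and has
$[\beta,\alpha]=(-1)^{(p+1)(q+1)}[\alpha,\beta]$.
\item By \cite{Sa},
$h[\alpha,\beta]=(-1)^p\bigl(h(\alpha)h(\beta)-(-1)^{pq}h(\beta)h(\alpha)\bigr)$.
\item We normalize $\eta\in\pi_3\bS{2}$ by $2\eta=[\iota,\iota]$, and write $\eta$ also for
its suspensions. If $p=1$, then $h(\alpha\circ\eta)=-h(\alpha)^2$. If $p\geq2$, then
$\alpha\circ\eta$ is additive in $\alpha$ and has order at most $2$.
\item $[\eta,\iota]=0$ in $\pi_4\bS{2}$, and $[\iota,\iota]=0$ in $\pi_5\bS{3}$.
\item By the Barcus--Barratt formula \cite[Corollary 7.4]{BB},
\[
[\alpha\circ\eta,\beta]=
\begin{cases}
[\alpha,\beta]\circ\eta&\text{if }p\geq2,\\
[\alpha,\beta]\circ\eta\pm[[\alpha,\beta],\alpha]&\text{if }p=1.
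\end{cases}
\]
\end{enumerate}
The case $p=1$ of (W5) also underlies the calculations in \cite{PTV}.
\end{mysubsection}

The next theorem proves the conjecture in \cite[Remark 4.14]{BBS2}. The shuffle sum
in it is the analogue of the classical formula for the Samelson product in a simplicial
group (see \cite{C}).

\begin{thm}\label{tshuffle}
For $p,q\geq2$ and $k,\ell\geq0$, let $\Ad:=\bS{p}\otimes S[k]$,
$\Bd:=\bS{q}\otimes S[\ell]$, and $\Wd:=\Ad\vee\Bd$. Then the cross-term of
$E^2_{s,t}(\Wd)$, that is, the kernel of the map to
$E^2_{s,t}(\Ad)\oplus E^2_{s,t}(\Bd)$, vanishes for $s<k+\ell$ and all $t$. Moreover,
\[
\widehat\omega:=\sum_{(I,J)\in\Sh(\ell,k)}\sgn(I,J)\,[s_I\iota^p,s_J\iota^q]
\ \in\ \pi_{p+q-1}\bW_{k+\ell}
\]
is a permanent cycle. It represents, up to sign, the Whitehead product
$[\iota^{p+k},\iota^{q+\ell}]$ in $\|\Wd\|\simeq\bS{p+k}\vee\bS{q+\ell}$.
\end{thm}

\begin{proof}
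Let $\Fd$ be the levelwise homotopy fiber of $\Wd\to\Ad\times\Bd$. Then
$\pis\Wd\cong\pis\Ad\oplus\pis\Bd\oplus\pis\Fd$, so the cross-term is $E^2(\Fd)$. By
\cite{G} there is a natural equivalence
$\bF_j\simeq\Sigma\Omega\bA_j\wedge\Omega\bB_j$. In particular $\bF_j\in\cW$. If $P_\bullet$
and $Q_\bullet$ are the reduced free abelian groups on $S[k]$ and $S[\ell]$, then,
ignoring internal degrees,
\[
\tH_\ast\Fd\ \cong\ \bigoplus_{a,b\geq1}P_\bullet^{\otimes a}\otimes Q_\bullet^{\otimes b}.
\]
By the Eilenberg--Zilber theorem, the summand indexed by $(a,b)$ has homology only in
degree $ak+b\ell\geq k+\ell$. The vanishing statement now follows from Lemma \ref{lhur}.

Each $\bF_j$ is $(p+q-2)$-connected, and by Hilton's theorem \cite{Hi} the Whitehead
product gives an isomorphism $P_\bullet\otimes Q_\bullet\cong\pi_{p+q-1}\Fd$. Thus
$E^2_{s,t}(\Fd)=0$ unless $s\geq k+\ell$ and $t\geq p+q-1$. The corner term
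$E^2_{k+\ell,p+q-1}(\Fd)\cong\ZZ$ is generated by the shuffle product of the fundamental
classes, which is $\pm\widehat\omega$. So $\widehat\omega$ is a permanent cycle, and
represents a generator of $\pi_{p+q+k+\ell-1}\|\Fd\|$.

All the spaces involved are connected, so by \cite[Theorem B.4]{BF} $\|\Fd\|$ is the
homotopy fiber of $\bS{p+k}\vee\bS{q+\ell}\to\bS{p+k}\times\bS{q+\ell}$. The first
non-zero homotopy group of this fiber is generated by $[\iota^{p+k},\iota^{q+\ell}]$.
\end{proof}

\section{The attaching maps}\label{cam}

From now on we fix integers $p_1,\dotsc,p_n\geq1$ and a subset
$C\subseteq\{1,\dotsc,n\}$, with $p_i=1$ for $i\in C$. We set $\bX_i:=\CP{\infty}$ for
$i\in C$, and $\bX_i:=\bS{p_i+1}$ otherwise. The situation of \cite[\S 6]{BBS2} is the
case $C=\emptyset$.

\begin{notn}\label{nmono}
A \emph{monomial} is a vector $\tau\in\ZZ_{\geq0}^n$ with $\tau_i\leq1$ for $i\notin C$.
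Its \emph{length} is $|\tau|:=\sum\tau_i$, its \emph{degree} is
$\deg\tau:=\sum\tau_ip_i$, and its \emph{support} is $\{i:\tau_i\neq0\}$. The monomials
index the cells of $\prod\bX_i$, with $\tau$ corresponding to a cell of dimension
$\deg\tau+|\tau|$. We write $e_i$ for the unit vectors, and identify a subset of
$\{1,\dotsc,n\}$ with its characteristic vector. Set
\[
\gsn(\sigma,\rho):=\prod_{i>j}(-1)^{(p_ip_j+1)\sigma_i\rho_j}
\qquad\text{and}\qquad
\epsilon(\sigma,\rho):=(-1)^{|\rho|}\gsn(\sigma,\rho).
\]
For disjoint subsets, $\gsn$ is the Koszul sign of \cite[Definition 6.5]{BBS2}. It is
multiplicative in each variable. If $\sigma+\rho$ is a monomial, then each
$(p_i^2+1)\sigma_i\rho_i$ is even, so
\begin{equation}\label{eqgsn}
\gsn(\sigma,\rho)\gsn(\rho,\sigma)=(-1)^{\deg\sigma\deg\rho+|\sigma||\rho|}.
\end{equation}
\end{notn}

\begin{defn}\label{dphi}
We define a simplicial object $\Vd$ in $\cW$ by attaching one cell for each monomial
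$\tau\neq0$, in order of length. This cell is a sphere $\bS{\deg\tau+1}$ in simplicial
dimension $|\tau|-1$, with fundamental class $\iota_\tau$. We call the classes
$s_I\iota_\tau$ \emph{generators}, and abbreviate $\iota_{e_i}$ to $\iota_i$.

For $|\tau|=m\geq2$, let $\cP(\tau)$ be the set of ordered pairs
$(x,y)=(s_I\iota_\sigma,s_J\iota_\rho)$ of generators in dimension $m-2$, where
$\sigma+\rho=\tau$, $\sigma,\rho\neq0$, and $(I,J)\in\Sh(|\rho|-1,|\sigma|-1)$. Put
\[
c(x,y):=(-1)^{\deg\sigma+|\rho|}\gsn(\sigma,\rho)\sgn(I,J).
\]
From \eqref{eqgsn} and $\sgn(J,I)=(-1)^{|I||J|}\sgn(I,J)$ we find that
$c(y,x)=(-1)^{(\deg\sigma+1)(\deg\rho+1)}c(x,y)$. By (W1), then, $c(x,y)[x,y]$ depends
only on the unordered pair $\{x,y\}$. Let $\ov\cP(\tau)$ be the set of these unordered
pairs with $x\neq y$. (Equality occurs only for $\tau=2e_i$.) The attaching map
$d_0\iota_\tau$ is defined to be
\begin{equation}\label{eqphi}
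\phi_\tau:=\sum_{\{x,y\}\in\ov\cP(\tau)}c(x,y)\,[x,y]
\ +\sum_{i:\,\tau_i\geq2}(\tau_i-1)\,(\iota_{\tau-e_i}\circ\eta)
\end{equation}
in $\pi_{\deg\tau+1}\bV_{m-2}$. Proposition \ref{pcycle} below shows that the induction
can be carried out.
\end{defn}

\begin{example}\label{egphi}
In length two we have $\phi_{e_i+e_j}=(-1)^{p_i+1}[\iota_i,\iota_j]$ for $i<j$, and
$\phi_{2e_i}=\iota_i\circ\eta$ for $i\in C$.

If $\tau$ is a subset, the second sum in \eqref{eqphi} is empty. Order each pair so that
$|\sigma|\geq|\rho|$, with the least element of $\tau$ in $\sigma$ in case of equality.
Then \eqref{eqphi} is exactly the formula \cite[(6.18)]{BBS2}.
\end{example}

\begin{prop}\label{pcycle}
Each $\phi_\tau$ is a Moore cycle.
\end{prop}

\begin{proof}
There is nothing to prove in length two. So let $m=|\tau|\geq3$, and assume the cells of
smaller length have been attached.

\step{I} We show that $d_j\phi_\tau=0$ for $1\leq j\leq m-2$. This is clear for the
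second sum in \eqref{eqphi}. Consider a pair $(s_I\iota_\sigma,s_J\iota_\rho)$. If $I$
contains neither $j-1$ nor $j$, then $d_js_I=s_{I'}d_{j'}$ for some $I'$ and some
$j'\geq1$, so $d_js_I\iota_\sigma=0$. The same applies to $J$.

In the remaining pairs, one of $j-1$ and $j$ lies in $I$ and the other in $J$.
Interchanging them does not change $d_js_I$ or $d_js_J$, and reverses $\sgn(I,J)$. This
defines an involution on the remaining elements of $\ov\cP(\tau)$, and the terms in each
free orbit cancel. An unordered pair is fixed only if $\sigma=\rho$ and
$I\cup J=\{j-1,j\}$. In that case $j=1$, $|\sigma|=2$, and $\sigma$ is supported in $C$, so
$\iota_\sigma$ is the class of a $3$-sphere. Hence
$d_1[s_0\iota_\sigma,s_1\iota_\sigma]=[\iota_\sigma,\iota_\sigma]=0$ by (W4).

\step{II} We show that $h(d_0\phi_\tau)=0$. The algebra $T_k:=H_\ast(\Omega\bV_k;\ZZ)$ is
the tensor algebra on the classes $s_Iu_\sigma$, where $u_\sigma:=h(\iota_\sigma)$. For
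$a\in T_k$ and $b\in T_\ell$, set
\[
a\ast b:=\sum_{(I,J)\in\Sh(\ell,k)}\sgn(I,J)\,s_Ia\cdot s_Jb.
\]
This is $(-1)^{k\ell}$ times the Eilenberg--Zilber shuffle product. It is therefore
associative, and $\partial(a\ast b)=(-1)^\ell\,\partial a\ast b+a\ast\partial b$.

For any monomial $\mu$ with $2\leq|\mu|\leq m$, we have
\begin{equation}\label{eqcobar}
h(\phi_\mu)=\sum_{\sigma+\rho=\mu,\ \sigma,\rho\neq0}\epsilon(\sigma,\rho)\,u_\sigma\ast u_\rho,
\end{equation}
which is a simplicial form of the cobar differential of \cite{Ad}. Indeed, by (W2) each
unordered pair contributes the two terms corresponding to its two orderings. The
$\eta$-terms are torsion, and so are killed by $h$, unless $\mu=2e_i$. In that case both
sides equal $-u_{e_i}^2$, by (W3).

Now $\partial u_\mu=h(\phi_\mu)$ for $2\leq|\mu|<m$, and $\partial u_{e_i}=0$. So
$\partial h(\phi_\tau)$ is a sum of terms $u_\alpha\ast u_\beta\ast u_\gamma$, with
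$\alpha+\beta+\gamma=\tau$, whose coefficients are
\begin{multline*}
(-1)^{|\gamma|-1}\epsilon(\alpha+\beta,\gamma)\,\epsilon(\alpha,\beta)
+\epsilon(\alpha,\beta+\gamma)\,\epsilon(\beta,\gamma)\\
=\bigl((-1)^{|\beta|-1}+(-1)^{|\beta|}\bigr)
\gsn(\alpha,\beta)\gsn(\alpha,\gamma)\gsn(\beta,\gamma)=0.
\end{multline*}
By Step I we have $\partial\phi_\tau=d_0\phi_\tau$, so $h(d_0\phi_\tau)=0$.

\step{III} Let $B\subseteq\pis\bV_{m-3}$ be the subgroup generated by the products
$[[x,y],z]$, where $x$, $y$, $z$ are generators and $x\neq y$. We show that $h$ is
injective on $B$. Choose a total order on the generators. By (W1), $B$ is spanned by
\[
[[x,y],z]\ \text{ and }\ [[x,z],y]\quad(x<y<z),\qquad\qquad[[x,y],x]\quad(x\neq y).
\]
Their images under $h$ contain the words $xyz$, $xzy$, and $yxx$, respectively, with
coefficient $\pm1$. None of these words occurs in the image of another element of the
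list. The images are therefore linearly independent.

\step{IV} It remains to show that $d_0\phi_\tau\in B$. For each $i$ with $\tau_i\geq2$, put
\[
\theta_i:=\sum_{\{x,z\}\in\ov\cP(\tau-e_i)}[x,z]\circ\eta.
\]
By (W3) each term has order at most $2$, so signs play no part in what follows.

Order each pair in the first sum of \eqref{eqphi} so that $0\in J$. Then
\[
d_0[s_I\iota_\sigma,s_J\iota_\rho]=[s_{I'}\phi_\sigma,s_{J'}\iota_\rho],
\]
where $I'$ and $J'$ are obtained from $I$ and $J\setminus\{0\}$ by subtracting $1$ from
each element. The Whitehead products in $\phi_\sigma$ contribute elements of $B$. The
$i$-th $\eta$-term of $\phi_\sigma$ contributes $\pm\alpha_i[x\circ\eta,z]$, where
$\alpha:=\sigma-e_i$ and $(x,z):=(s_{I'}\iota_\alpha,s_{J'}\iota_\rho)$. Every ordered pair in
$\cP(\tau-e_i)$ with $\alpha_i\neq0$ arises in this way exactly once.

If $x=z$, then $\alpha=\rho=e_i$, and the contribution is $0$ by (W4). If $x\neq z$, then
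by (W5) it is congruent to $\alpha_i[x,z]\circ\eta$ modulo $B$. The two orderings of
$\{x,z\}$ together give the coefficient $\alpha_i+\rho_i=\tau_i-1$. So $d_0$ of the first
sum in \eqref{eqphi} is congruent modulo $B$ to $\sum_i(\tau_i-1)\theta_i$.

Applying $d_0$ to the second sum gives $\sum_i(\tau_i-1)\,\phi_{\tau-e_i}\circ\eta$. By
(W3), this equals
\[
\sum_i(\tau_i-1)\,\theta_i\ +\
\sum_{i,j}(\tau_i-1)(\tau_j-\delta_{ij}-1)\,(\iota_{\tau-e_i-e_j}\circ\eta\circ\eta),
\]
where $\tau_i\geq2$ and $\tau_j-\delta_{ij}\geq2$. In the double sum, the terms with
$i\neq j$ occur in equal pairs, and those with $i=j$ have even coefficients, so it
vanishes. Hence $d_0\phi_\tau\equiv2\sum_i(\tau_i-1)\theta_i=0$ modulo $B$.

Steps II and III now show that $d_0\phi_\tau=0$.
\end{proof}

\section{Polyhedral products}\label{cpp}

We next identify the spaces described by the formula \eqref{eqphi}, first on the level
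of $\Pi$-algebras and then topologically.

\begin{defn}\label{dpoly}
A \emph{simplicial complex} $K$ is a non-empty family of subsets of $\{1,\dotsc,n\}$,
closed under taking subsets. Its \emph{vertices} are those $i$ with $\{i\}\in K$. The
\emph{polyhedral product} is
\[
\bX^K:=\bigcup_{\sigma\in K}\bX^\sigma\ \subseteq\ \prod_{i=1}^n\bX_i,
\qquad\text{where }\ \bX^\sigma:=\prod_{i\in\sigma}\bX_i.
\]
We write $\sigma$ also for the complex of all subsets of $\sigma$, and $\partial\sigma$ for
that of its proper subsets. A \emph{missing face} of $K$ is a set $\sigma\notin K$ with
$|\sigma|\geq2$ and $\partial\sigma\subseteq K$. We say $K$ is \emph{flag} if each missing
face has exactly two elements.

Let $\Vd(K)\subseteq\Vd$ consist of the cells whose support is a face of $K$. Sending
$\iota_i$ to the bottom cell $\bS{p_i+1}\subseteq\bX_i$ kills the classes $\phi_\tau$ of
length two in $\Vd(K)$, and so defines an augmentation $e:\Vd(K)\to\bX^K$.
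\end{defn}

\begin{mysubsection}{The Koszul complex}\label{skoszul}
Let $\Bbbk$ be $\ZZ$ or $\FF_p$, and set $R:=H_\ast(\Omega\bX^K;\Bbbk)$ and
$T_k:=H_\ast(\Omega\bV_k(K);\Bbbk)$. We write $u_i\in R$ for the image of $u_{e_i}$.

The left $R$-module $R\otimes_{T_k}\ov T_k$ is free on the elements $1\otimes s_Iu_\tau$.
Modulo degeneracies, it is free on the $1\otimes u_\tau$ with $|\tau|=k+1$. For
$|\sigma|\geq2$ we have $d_1u_\sigma=0$, so $e_\ast(s_Iu_\sigma)=0$. Thus by
\eqref{eqcobar}, the normalized complex of $R\otimes_{T_\bullet}\ov T_\bullet$, augmented
to $R$ and shifted up by one, is the following complex $L(K;\Bbbk)$. It is the free left
$R$-module on symbols $\langle\tau\rangle$ of homological degree $|\tau|$, one for each
monomial supported on a face of $K$ (including $\tau=0$), with
\[
\partial\langle\tau\rangle=\sum_{i:\,\tau_i>0}\epsilon(e_i,\tau-e_i)\,u_i\,\langle\tau-e_i\rangle.
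\]
\end{mysubsection}

Given the known description of $R$ for flag complexes (see \cite{D}), the next lemma is
essentially Fr\"oberg's resolution \cite{F}, which was used in this context in \cite{V}.
We include a proof which does not require a presentation of $R$.

\begin{lemma}\label{lkoszul}
If $K$ is flag, then $H_\ast(\Omega\bX^K;\ZZ)$ is free abelian and generated as a ring by
the $u_i$, and $L(K;\ZZ)$ is a resolution of $\ZZ$.
\end{lemma}

\begin{proof}
We first show that $L(K;\Bbbk)$ is a resolution of $\Bbbk=\FF_p$, by induction on the
number of vertices.

\step{I} If $K$ is a simplex, $R$ is the tensor product of polynomial algebras on the
$u_i$ with $i\notin C$ and exterior algebras on the $u_i$ with $i\in C$. So $L(K;\Bbbk)$ has
a basis of elements $u^\nu\langle\tau\rangle$, and splits as a direct sum according to
$\mu=\nu+\tau$. The summand $\mu=0$ is $\Bbbk$.

If $\mu_i>0$, then $\tau_i$ takes exactly two values on the summand indexed by $\mu$:
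these are $0$ and $1$ if $i\notin C$, and $\mu_i-1$ and $\mu_i$ if $i\in C$. The basis
elements with the lower value span a subcomplex. The $i$-th term of $\partial$ maps the
other basis elements bijectively to these, up to sign. The summand is thus the mapping
cone of an isomorphism, and is acyclic.

\step{II} If $K$ is flag but not a simplex, some vertex $v$ is not adjacent to all the
others. Let $K_1$ be the full subcomplex on $v$ and its neighbors, $K_2$ the full
subcomplex on the vertices other than $v$, and $K_0:=K_1\cap K_2$. These are flag
complexes with fewer vertices, and $K=K_1\cup K_2$. Put
$R_a:=H_\ast(\Omega\bX^{K_a};\Bbbk)$ and $L_a:=R\otimes_{R_a}L(K_a;\Bbbk)$. We have an exact
sequence of complexes
\begin{equation}\label{eqmv}
0\to L_0\to L_1\oplus L_2\to L(K;\Bbbk)\to0.
\end{equation}

Since $K_a$ is full, projection gives a retraction $\bX^K\to\bX^{K_a}$, with homotopy
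fiber $\mathbf Z_a$, say. Loop multiplication
$\Omega\mathbf Z_a\times\Omega\bX^{K_a}\to\Omega\bX^K$ is an equivalence, so $R$ is a free
right $R_a$-module. By induction, the homology of $L_a$ is $R\otimes_{R_a}\Bbbk$,
concentrated in degree $0$.

Let $\bY_a$ be the part of the path fibration of $\bX^K$ lying over $\bX^{K_a}$. The
composite $\Omega\mathbf Z_a\to\Omega\bX^K\to\bY_a$ is an isomorphism on homotopy groups.
Hence $\Omega\bX^K\to\bY_a$ induces an isomorphism
$R\otimes_{R_a}\Bbbk\cong H_\ast(\bY_a;\Bbbk)$. Now $\bY_1\cup\bY_2$ is contractible, and
$\bY_1\cap\bY_2=\bY_0$. The Mayer--Vietoris sequence therefore shows that
$H_0L_0\to H_0L_1\oplus H_0L_2$ is injective, with cokernel $\Bbbk$. By \eqref{eqmv},
$L(K;\Bbbk)$ is a resolution of $\Bbbk$.

\step{III} Exactness in degree $0$ says that $H_\ast(\Omega\bX^K;\FF_p)$ is generated as an
algebra by the $u_i$, which are integral classes. So reduction mod $p$ is onto, and
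$H_\ast(\Omega\bX^K;\ZZ)$ has no $p$-torsion, for every $p$. As it is of finite type, it is
free. Thus $L(K;\ZZ)\to\ZZ$ is a complex of free abelian groups of finite type which is
exact mod $p$ for every $p$, so it is exact. Exactness in degree $0$ again gives the
statement on generators.
\end{proof}

\begin{thm}\label{tflag}
If $K$ is flag, then $\pis\Vd(K)\to\pis\bX^K$ is a free simplicial resolution of
$\Pi$-algebras. It is minimal: in each simplicial dimension and each degree, any other
free simplicial resolution has at least as many non-degenerate generators.
\end{thm}

\begin{proof}
By \S \ref{skoszul} and Lemma \ref{lkoszul}, the hypotheses of Proposition \ref{pcrit}
hold. The homology of the indecomposables $\tH_\ast\Vd(K)$ is the $\Pi$-algebra homology
of $\pis\bX^K$, which does not depend on the resolution (see \cite{DK}). Since each
$\phi_\tau$ is zero in $\tH_\ast$, this homology is free abelian on the classes
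$\iota_\tau$, which proves minimality.
\end{proof}

\begin{corollary}\label{cpres}
For any $K$, the sub-$\Pi$-algebra of $\pis\bX^K$ generated by the vertex classes
$\iota_i$ is presented by the relations
\[
[\iota_i,\iota_j]=0\ \text{ for each edge }\{i,j\}\in K,\qquad
\iota_i\circ\eta=0\ \text{ for each vertex }i\in C.
\]
It is a retract of $\pis\bX^K$, and is all of $\pis\bX^K$ if $K$ is flag.
\end{corollary}

\begin{proof}
The $\Pi$-algebra with this presentation is $H_0(\pis\Vd(K))$, which depends only on the
$1$-skeleton of $K$. Let $K^f\supseteq K$ be the flag complex with the same
$1$-skeleton. By Theorem \ref{tflag}, the composite
$H_0(\pis\Vd(K))\to\pis\bX^K\to\pis\bX^{K^f}$ is an isomorphism.
\end{proof}

Resolutions of the homotopy $\Pi$-algebra of a space can always be realized
(see \cite[Theorem 2.29]{BJT}). However, $\Vd(K)$ need not be a resolution, so we realize
it one face at a time. Let $\mathbf S^K\subseteq\bX^K$ denote the polyhedral product of
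the spheres $\bS{p_i+1}$.

\begin{thm}\label{treal}
There are strict augmented simplicial spaces $\Wd(K)\to\bX^K$, natural with respect to
inclusions of complexes, such that:
\begin{enumerate}
\item in the homotopy category, $\Wd(K)\to\bX^K$ is isomorphic to $\Vd(K)\to\bX^K$;
\item the map $\|\Wd(K)\|\to\bX^K$ is a weak equivalence.
\end{enumerate}
They naturally contain the simplicial spaces $\Wd^0(K)\to\mathbf S^K$ obtained by taking
$C=\emptyset$.
\end{thm}

\begin{proof}
Call an inclusion of simplicial spaces \emph{elementary} if it is a levelwise weak
equivalence, or if it attaches cells along maps realizing certain $\phi_\tau$. Any pushout
of an elementary inclusion is elementary.

We construct $\Wd(\sigma)\to\bX^\sigma$ by induction on $|\sigma|$, starting from
$\Wd(\emptyset)=\ast$, and set $\Wd(K):=\colim_{\sigma\in K}\Wd(\sigma)$ whenever the terms are
defined. The object $\Wd(\sigma)$ will be obtained from $\Wd(\partial\sigma)$ by a sequence of
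elementary inclusions over $\bX^\sigma$, attaching the cells with support exactly $\sigma$
in order of length. For a vertex $i$, the first cell is the constant simplicial space
$\bS{p_i+1}$.

\step{I} Suppose we have reached $\Wd\to\bX^\sigma$, and must next attach the cells of
length $m\geq2$. By \S \ref{scell}, $\Wd$ is isomorphic in the homotopy category to the
subobject of $\Vd(\sigma)$ formed by the cells attached so far. In particular it agrees
with $\Vd(\sigma)$ in dimensions $\leq m-2$.

Factor the augmentation as a trivial Reedy cofibration $\Wd\to\Wd'$ followed by a Reedy
fibration to the constant object $\bX^\sigma$. The fiber $\Fd$ of the latter is Reedy
fibrant, and each $\bF_j$ is the homotopy fiber of $\bW_j\to\bX^\sigma$. Since $\Wd$ contains
the cells for the vertices of $\sigma$, this map is onto on homotopy groups, by
Theorem \ref{tflag}. So in dimensions $\leq m-2$, $\pis\Fd$ is the kernel of the resolution
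$\pis\Vd(\sigma)\to\pis\bX^\sigma$. It follows that $H_s(\pis\Fd)=0$ for $s<m-2$.

Each $\phi_\tau$ with support $\sigma$ and length $m$ is a Moore cycle in this kernel. By
Lemma \ref{llift}, it is realized by a map
\begin{equation}\label{eqftau}
f_\tau:\bS{\deg\tau+1}\otimes S[m-2]\ \to\ \Fd\subseteq\Wd'.
\end{equation}
We attach a cell to $\Wd'$ along each $f_\tau$. Since $f_\tau$ lands in the fiber, the
augmentation extends by the trivial map on the new cells. The union of these stages is
$\Wd(\sigma)$.

\step{II} We first carry out the whole construction for $C=\emptyset$, obtaining
$\Wd^0(K)$. For general $C$, the shortest monomial with support $\sigma$ is $\sigma$ itself,
and $\phi_\sigma$ does not depend on $C$. We attach this first cell by pushing out
$\Wd^0(\partial\sigma)\subseteq\Wd^0(\sigma)$ along
$\Wd^0(\partial\sigma)\subseteq\Wd(\partial\sigma)$, and then continue as in Step I. This gives
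the inclusions $\Wd^0(K)\subseteq\Wd(K)$.

\step{III} If $\sigma$ is a maximal face of $K$ and $K':=K\setminus\{\sigma\}$, then
\[
\Wd(K)=\Wd(K')\cup_{\Wd(\partial\sigma)}\Wd(\sigma)\qquad\text{and}\qquad
\bX^K=\bX^{K'}\cup_{\bX^{\partial\sigma}}\bX^\sigma.
\]
So $\Wd(K)$ is built by elementary inclusions, with exactly the cells and attaching maps of
$\Vd(K)$. This proves (a).

When $K$ is a simplex, Theorem \ref{tflag} shows that the spectral sequence for $\Wd(K)$ is
concentrated in the column $s=0$, where it is $\pis\bX^K$. This gives (b) for simplices.
Both pushouts above are along monomorphisms, and realization preserves pushouts and
monomorphisms. So (b) follows in general from the gluing lemma, by induction on the
number of faces.
\end{proof}

\section{Higher order Whitehead products}\label{chwp}

We can now prove the integral formula, for the higher products carried by the missing
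faces of an arbitrary complex.

\begin{defn}
Let $|\sigma|=m\geq2$ and $N:=\deg\sigma+m$. The product of spheres $\mathbf S^\sigma$ is
obtained from the fat wedge $\mathbf S^{\partial\sigma}$ by attaching one $N$-cell. Its attaching
map $w_\sigma\in\pi_{N-1}\mathbf S^{\partial\sigma}$ is the \emph{universal $m$-th order Whitehead
product}. Its sign depends on the orientation of the cell. If $\sigma$ is a missing face of
$K$, we also write $w_\sigma$ for the image of this class in $\pi_{N-1}\bX^K$.
\end{defn}

\begin{thm}\label{tmain}
Let $\sigma$ be a missing face of $K$ with $m$ vertices. Then
$\phi_\sigma\in\pi_{\deg\sigma+1}\bW_{m-2}(K)$ is a permanent cycle in the integral homotopy
spectral sequence for $\Wd(K)$, and represents $\pm w_\sigma$. Moreover, $\pm w_\sigma$ is a
value of the $(m-1)$-st order operation $\langle\langle\Wd(K),\phi_\sigma\rangle\rangle$, and the
class of $\phi_\sigma$ in $E^\infty_{m-2,\,\deg\sigma+1}$ has infinite order.
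\end{thm}

\begin{proof}
By construction, $\Wd^0(\sigma)$ is obtained from $\Wd^0(\partial\sigma)$ by a levelwise weak
equivalence, followed by attaching a single cell along the map $f_\sigma$ of
\eqref{eqftau}. The pair $(\|\Wd^0(\sigma)\|,\|\Wd^0(\partial\sigma)\|)$ is simply connected, with a
single relative $N$-cell up to homotopy. So its $N$-th relative homotopy group is infinite
cyclic, and $\|f_\sigma\|$ is the boundary of a generator.

By Theorem \ref{treal}, the augmentation is a weak equivalence from this pair to
$(\mathbf S^\sigma,\mathbf S^{\partial\sigma})$. It therefore takes $\|f_\sigma\|$ to the boundary of a
generator of $\pi_N(\mathbf S^\sigma,\mathbf S^{\partial\sigma})$, that is, to $\pm w_\sigma$. All the
assertions but the last now follow from \S \ref{svalue} and the inclusion
$\Wd^0(\partial\sigma)\subseteq\Wd(K)$.

For the last assertion, we must show that no non-zero multiple of $w_\sigma$ has filtration
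less than $m-2$. By naturality we may enlarge $K$ to the complex of all sets not containing
$\sigma$. Then $\bX^K=\bX^{\partial\sigma}\times\prod_{i\notin\sigma}\bX_i$. The relative Hurewicz
theorem shows that $\pi_N(\bX^\sigma,\bX^{\partial\sigma})$ is infinite cyclic, generated by the top
cell of $\mathbf S^\sigma$. Its boundary map is injective, because
$\pis\bX^{\partial\sigma}\to\pis\bX^\sigma$ is onto. So $w_\sigma$ has infinite order in $\pis\bX^K$,
which settles the case $m=2$.

Let $m\geq3$. Then $\Vd(K)$ agrees with $\Vd$ in dimensions $\leq m-2$, and $\pis\Vd$ is a
resolution of $\pis\prod\bX_i$. Hence $E^2_{s,\ast}=0$ for $0<s<m-2$, and $E^2_{0,\ast}$ maps
isomorphically to $\pis\prod\bX_i$. It follows that the subgroup of $\pis\bX^K$ of filtration
less than $m-2$ injects into $\pis\prod\bX_i$. Since $w_\sigma$ vanishes in the product, no
non-zero multiple of it lies in this subgroup.
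\end{proof}

\begin{remark}
Take $C=\emptyset$ and $K=\partial\sigma$, for $\sigma=\{1,\dotsc,n\}$. By Example \ref{egphi},
Theorems \ref{treal} and \ref{tmain} are then the integral form of
\cite[Proposition 6.21]{BBS2}, and all the multiples in \cite[\S 6.26]{BBS2} can be taken to
be $1$. For $n\geq3$, the last paragraph of the proof shows that $\phi_\sigma$ represents exactly
one class which vanishes in $\mathbf S^\sigma$. Thus the formula determines $\pm w_\sigma$ without
any indeterminacy.

An element of an $n$-th order Whitehead product in an arbitrary space $\bY$ is by definition
$g\circ w_\sigma$, for some $g:\mathbf S^{\partial\sigma}\to\bY$. Composing the augmentation with $g$
exhibits it, up to sign, as a value of the operation defined by the same $\phi_\sigma$.
\end{remark}

\begin{corollary}\label{cflag}
$\pis\Wd(K)\to\pis\bX^K$ is a resolution if and only if $K$ is flag.
\end{corollary}

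\begin{proof}
One direction is Theorem \ref{tflag}. If $K$ has a missing face with $m\geq3$ vertices, then
$E^2_{m-2,\ast}\neq0$ by Theorem \ref{tmain}.
\end{proof}

\section{Complex projective spaces}\label{ccp}

The $\eta$-terms of \eqref{eqphi} are already needed for a single vertex. Let $n=1$ and
$C=\{1\}$, and write $\iota_{(a)}$ for the generator of length $a$. It is the class of a sphere
$\bS{a+1}$ in simplicial dimension $a-1$. Formula \eqref{eqphi} becomes
\begin{equation}\label{eqcp}
\phi_{(m)}=(-1)^m\sum\sgn(I,J)\,[s_I\iota_{(a)},s_J\iota_{(b)}]\ +\ (m-1)\,(\iota_{(m-1)}\circ\eta).
\end{equation}
The sum is over $a+b=m$ with $a\geq b\geq1$, and over $(I,J)\in\Sh(b-1,a-1)$, where we require
$0\in I$ if $a=b$. Let $\Wd^{(m)}$ be the stage of the construction in Theorem \ref{treal} at
which $\iota_{(1)},\dotsc,\iota_{(m)}$ have been attached.

\begin{thm}\label{tcp}
The attaching maps \eqref{eqcp} define a free simplicial resolution of the $\Pi$-algebra
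$\pis\CP{\infty}$, with one non-degenerate generator in each dimension. For each $m\geq1$ we have
$\|\Wd^{(m)}\|\simeq\CP{m}$, and $\phi_{(m+1)}$ is a permanent cycle for $\Wd^{(m)}$. It represents
the Hopf map $\bS{2m+1}\to\CP{m}$, up to sign, as a value of an $m$-th order operation.
\end{thm}

\begin{proof}
The first statement is a case of Theorem \ref{tflag}. By \S \ref{scell}, $\|\Wd^{(m)}\|$ is
equivalent to a complex with one cell in each of the dimensions $0,2,\dotsc,2m$. By
Theorem \ref{treal}, attaching further cells of dimension $\geq2m+2$ turns it into
$\CP{\infty}$. Its map to $\CP{\infty}$ thus factors up to homotopy through a homology isomorphism to
$\CP{m}$, which is an equivalence.

The cycle $\phi_{(m+1)}$ is realized by the map $f$ of \eqref{eqftau}, and the mapping cone of
$\|f\|$ is $\|\Wd^{(m+1)}\|\simeq\CP{m+1}$. Since $\pi_{2m+1}\CP{m+1}=0$, the class $\|f\|$
generates $\pi_{2m+1}\CP{m}\cong\ZZ$. It is therefore the Hopf map, up to sign.
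\end{proof}

\begin{example}
The first three attaching maps are $\phi_{(2)}=\iota_{(1)}\circ\eta$,
$\phi_{(3)}=-[\iota_{(2)},s_0\iota_{(1)}]$, and
\[
\phi_{(4)}=[\iota_{(3)},s_1s_0\iota_{(1)}]+[s_0\iota_{(2)},s_1\iota_{(2)}]+\iota_{(3)}\circ\eta.
\]
Up to sign and the signs of the generators, the first two terms of $\phi_{(4)}$ form the
rational class $\gamma_3$ of \cite[(8.9)]{BBS1}. By Proposition \ref{pcycle}, $d_0$ of their sum is
\[
-d_0(\iota_{(3)}\circ\eta)=[\iota_{(2)},s_0\iota_{(1)}]\circ\eta,
\]
which is non-zero in $\pi_5(\bS{3}\vee\bS{2})$ by Hilton's theorem. So $\gamma_3$ is not an integral
cycle, and the last term of \eqref{eqcp} cannot be omitted. Its coefficient is the one in the
identity $\operatorname{Sq}^2x^{m-1}=(m-1)x^m$ in $H^\ast(\CP{\infty};\FF_2)$.
\end{example}

\end{document}
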